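# Angular analysis of $B\to J/\psi K^*$ without strong-phase input, and a determination of $\phi_1$ free of first-order SU(3) breaking

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the discrete ambiguities and the penguin corrections in the determination of $\phi_1(=\beta)$ from $B\to J/\psi K^{(*)}$. We show that dilepton data leave exactly one undetermined sign, for any $K\pi$ partial waves and any direct CP violation. An untagged, time-integrated sample of order 100 decays with $J/\psi\to\Lambda\bar\Lambda$ fixes this sign without factorization, flavour symmetry or resonance phase motion. We then derive a relation among five CP asymmetries in which first-order SU(3) breaking cancels from the penguin correction to $\phi_1$. Existing flavour-symmetry methods have errors of first order.

## 1. Introduction

The decay $B^0\to J/\psi K^{*0}(\to K_S\pi^0)$ has both CP-even and CP-odd amplitudes, so its angular distribution depends on $\cos2\phi_1$ as well as $\sin2\phi_1$. Hadronic physics enters the determination of $\phi_1$ in two places.

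The first is a two-fold ambiguity in the strong phases, which hides the sign of $\cos2\phi_1$. Cheng, Keum and Yang [1] chose between the solutions by factorization, or by SU(3) symmetry with $B_s\to J/\psi\phi$ [2]. For the sign of $\sin\phi_1$ they assumed the sign of a hadronic parameter in $B\to D^+D^-$. BaBar later fixed the strong phases from the phase motion of the $K\pi$ S and P waves [3]. BaBar and Belle excluded $\pi/2-\phi_1$ at $7.3\sigma$ using a resonance model of $D\to K_S\pi^+\pi^-$ [4].

Methods that need no such input have remained proposals. They require lepton polarization (see Ref. [3]), semileptonic decays of oscillating kaons [5], or tagged time-dependent $B^0\to\Lambda_c^+\bar\Lambda_c^-$ decays. The last is due to Charles et al. [6], who introduced parity-violating baryon decays for this purpose.

The second is the penguin amplitude proportional to $V_{ub}$, which is becoming a limiting uncertainty [7]. It has been estimated in the heavy-quark expansion [8] and is usually constrained by SU(3) symmetry [9–12].

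- The global analysis of De Bruyn, Fleischer and Malami [12] equates the penguin-to-tree ratios of related modes and neglects exchange and annihilation topologies.
- Jung [10] includes SU(3) breaking in the leading amplitude only.
- The relation of Ligeti and Robinson [11] neglects no topology. It has corrections from first-order SU(3) breaking, from terms quadratic in the penguin, and from isospin breaking in rates.

LHCb has recently found that SU(3) breaking may exceed the experimental error of its penguin constraint [13].

In Sec. 2 we classify the ambiguities and remove them using $J/\psi\to\Lambda\bar\Lambda$. This combines the idea of Ref. [6] with a polarimeter proposed for $e^+e^-$ beams [14]. The sign of $\cos2\phi_1$ is not in doubt today, so the gain here is that no strong-phase model is needed. In Sec. 3 we improve on Refs. [10–12] by one order in SU(3) breaking.

We neglect isospin breaking, $\Delta\Gamma_d$, CP violation in $K$ and $B$ mixing, and the CKM phase of order $\lambda^4$. Apart from the first, these effects do not depend on the $B$ decay amplitudes and can be corrected for separately [15].

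## 2. Angular Analysis and Removal of the Discrete Ambiguities

We work in the $J/\psi$ rest frame, with $z$ along its flight direction in the $B$ frame and the kaon in the $xz$ plane. At each Dalitz point $\zeta=(m_{K\pi},\theta)$, the amplitudes for the three linear polarizations of the $J/\psi$ form a complex vector. For an initial $B^0$ decaying to $J/\psi K_S\pi^0$ it is, apart from a common exponential,

$$
\mathbf A(t)=\mathbf a\cos\frac{\Delta m\,t}{2}+i\,\mathbf b\sin\frac{\Delta m\,t}{2}. \tag{1}
$$

Here $\mathbf a$ is the $B^0$ amplitude and $\mathbf b$ is $q/p$ times the $\bar B^0$ amplitude. An initial $\bar B^0$ corresponds to shifting $\Delta m\,t$ by $\pi$.

Write $\mathbf A=\mathbf r+i\mathbf s$ with $\mathbf r,\mathbf s$ real. Then

$$
A_iA_j^*=Q_{ij}-\tfrac i2\epsilon_{ijk}J_k,\qquad Q=\mathbf r\mathbf r^T+\mathbf s\mathbf s^T,\qquad \mathbf J=2\,\mathbf r\times\mathbf s . \tag{2}
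$$

The mean spin of the $J/\psi$ is $\mathbf J/\mathrm{tr}\,Q$. Equation (2) implies

$$
Q\mathbf J=0,\qquad \mathbf J\mathbf J^T=4\,\mathrm{adj}\,Q , \tag{3}
$$

where $\mathrm{adj}\,Q$ is the matrix of cofactors. For massless leptons emitted along $\mathbf l$,

$$
\frac{dN}{d\Omega_l}=\frac{3}{8\pi}\,e^{-\Gamma t}\,(\mathrm{tr}\,Q-\mathbf l\cdot Q\mathbf l). \tag{4}
$$

Dilepton data are therefore equivalent to $Q(t,\zeta)$.

For a pure $K^*$, up to the sign convention for $A_0$,

$$
\mathbf a=\Big(\tfrac{1}{\sqrt2}A_\parallel\sin\theta,\ \tfrac{i}{\sqrt2}A_\perp\sin\theta,\ A_0\cos\theta\Big). \tag{5}
$$

At $t=0$ this gives

$$
\begin{aligned}
J_x&=-\sqrt2\,\mathrm{Re}(A_\perp^*A_0)\sin\theta\cos\theta,\\
J_y&=\sqrt2\,\mathrm{Im}(A_0^*A_\parallel)\sin\theta\cos\theta,\\
J_z&=\mathrm{Re}(A_\parallel^*A_\perp)\sin^2\theta=\tfrac12\big(|H_+|^2-|H_-|^2\big)\sin^2\theta .
\end{aligned}\tag{6}
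$$

Complex conjugation of $\mathbf A(t)$, that is

$$
(\mathbf a,\mathbf b)\to(\mathbf a^*,-\mathbf b^*), \tag{7}
$$

preserves $Q$ and reverses $\mathbf J$. This is the known ambiguity [1, 6]: $\phi_\parallel\to-\phi_\parallel$, $\phi_\perp\to\pi-\phi_\perp$, $2\phi_1\to\pi-2\phi_1$. There is no other, even when Eq. (5) is not assumed.

**Proposition 1.** *Let $(\mathbf a,\mathbf b)$ and $(\mathbf a',\mathbf b')$ be real-analytic on a connected open region of the Dalitz plot and give the same distribution (4) for all $t$. Then either $\mathbf J'\equiv\mathbf J$ or $\mathbf J'\equiv-\mathbf J$ on the whole region. Wherever $\mathbf a$ and $\mathbf b$ are linearly independent, $(\mathbf a',\mathbf b')$ equals $e^{i\chi(\zeta)}(\mathbf a,\mathbf b)$ in the first case and $e^{i\chi(\zeta)}(\mathbf a^*,-\mathbf b^*)$ in the second.*

*Proof.* Since $Q'=Q$, Eq. (3) gives $\mathbf J'=\pm\mathbf J$ at each $(t,\zeta)$. Every product $(J'-J)_i(J'+J)_j$ thus vanishes identically. Analytic functions on a connected set have no zero divisors, so one sign holds everywhere.

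After applying (7) if necessary, we have $\mathbf A'\mathbf A'^\dagger=\mathbf A\mathbf A^\dagger$ for all $t$. The three independent time dependences fix $\mathbf a\mathbf a^\dagger$, $\mathbf b\mathbf b^\dagger$ and $\mathbf b\mathbf a^\dagger-\mathbf a\mathbf b^\dagger$. The first two give $\mathbf a'=e^{i\chi}\mathbf a$ and $\mathbf b'=\omega e^{i\chi}\mathbf b$ with $|\omega|=1$. The third gives

$$
(\omega-1)\,\mathbf b\mathbf a^\dagger=(\omega^*-1)\,\mathbf a\mathbf b^\dagger .
$$

For independent $\mathbf a$ and $\mathbf b$, the matrices $\mathbf b\mathbf a^\dagger$ and $\mathbf a\mathbf b^\dagger$ have different ranges. Hence $\omega=1$. ∎

The phase $\chi$ cancels in the ratios $b_i/a_i$, which carry the weak phases. It remains only to measure the sign of $\mathbf J$.

### 2.1 The sign of $\cos2\phi_1$

The self-tagging decay $B^0\to J/\psi K^+\pi^-$ has an amplitude proportional to $\mathbf a$. This is automatic for the $K^*$. For the other waves it follows from isospin, up to the $V_{ub}$ term.

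Let $J/\psi\to\Lambda(\to p\pi^-)\bar\Lambda(\to\bar p\pi^+)$, with the $\Lambda$ along $\mathbf n$. Denote by $c_1$ and $c_2$ the cosines of the $p$ and $\bar p$ helicity angles, each measured in the parent rest frame from the parent's flight direction.

Two constants enter. One is the decay asymmetry $\alpha=\alpha_\Lambda=-\alpha_{\bar\Lambda}$, whose sign is known from proton polarimetry. The other is the probability $\kappa$ of the helicity configuration $(+\tfrac12,-\tfrac12)$.

**Proposition 2.** *After integration over the $p$ and $\bar p$ azimuths,*

$$
\begin{aligned}
\frac{dN}{d\Omega_n\,dc_1dc_2}=\frac{3}{16\pi}\Big[&\kappa\,(\mathrm{tr}\,Q-\mathbf n\cdot Q\mathbf n)(1+\alpha^2c_1c_2)\\
&+(1-2\kappa)\,\mathbf n\cdot Q\mathbf n\,(1-\alpha^2c_1c_2)\\
&+\alpha\kappa\,(c_1+c_2)\,\mathbf n\cdot\mathbf J\Big].
\end{aligned}\tag{8}
$$

*Consequently, in any region of the Dalitz plot,*

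$$
\mathbf h\equiv\big\langle(c_1+c_2)\,\mathbf n\big\rangle=\frac23\,\alpha\kappa\,\frac{\int\mathbf J}{\int\mathrm{tr}\,Q}. \tag{9}
$$

*Proof.* By Eq. (2), the weights of the $J/\psi$ spin projections along $\mathbf n$ satisfy

$$
\rho_0=\mathbf n\cdot Q\mathbf n,\qquad \rho_++\rho_-=\mathrm{tr}\,Q-\rho_0,\qquad \rho_+-\rho_-=\mathbf n\cdot\mathbf J .
$$

Helicities $(\mu_1,\mu_2)$ arise from the projection $\mu_1-\mu_2$. By parity, the configurations $(\pm\tfrac12,\mp\tfrac12)$ each have probability $w_{\mu_1\mu_2}=\kappa$, and $(\pm\tfrac12,\pm\tfrac12)$ each have $(1-2\kappa)/2$. The azimuthal integrations remove the interference between configurations. The density is therefore

$$
\frac{3}{4\pi}\sum_{\mu_1\mu_2}w_{\mu_1\mu_2}\,\rho_{\mu_1-\mu_2}\,\frac{1+2\mu_1\alpha c_1}{2}\,\frac{1-2\mu_2\alpha c_2}{2},
$$

which is Eq. (8). Only its last term contributes to $\mathbf h$. Equation (9) follows from $\int n_in_j\,d\Omega=\tfrac{4\pi}{3}\delta_{ij}$ and $\int(c_1+c_2)^2dc_1dc_2=\tfrac83$. ∎

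In $e^+e^-\to J/\psi$ one has $Q=\mathrm{diag}(\tfrac12,\tfrac12,0)$. Equation (8) then gives the distribution $1+\alpha_\psi\cos^2\theta_\Lambda$ with $\kappa=(1+\alpha_\psi)/(3+\alpha_\psi)$. The BESIII results [16], $\alpha=0.754$ and $\alpha_\psi=0.475$, yield $\kappa=0.424$. No form-factor phase appears. In particular,

$$
\mathrm{sign}\big(|H_+|^2-|H_-|^2\big)=\mathrm{sign}\,h_z ,
$$

so the choice made in Ref. [1] by factorization becomes a direct measurement.

To obtain $\cos2\phi_1$ explicitly, we postpone the $V_{ub}$ term to Sec. 3. The polarizations in the decay plane are CP-even and the normal one is CP-odd, for every $K_S\pi^0$ partial wave [17]. Thus $\mathbf b=e^{-2i\phi_1}(a_x,-a_y,a_z)$, and Eq. (1) gives

$$
Q_{xy}(t)=Q_{xy}(0)\cos\Delta m\,t+\tfrac12J_z(0)\cos2\phi_1\,\sin\Delta m\,t . \tag{10}
$$

The $l_xl_y$ moment of Eq. (4) is $-e^{-\Gamma t}Q_{xy}/5$. Integrate it over the chosen region and divide by the rate at $t=0$. Let $m_{xy}$ be the resulting coefficient of $e^{-\Gamma t}\sin\Delta m\,t$. Equations (9) and (10) give

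$$
\boxed{\ \cos2\phi_1=-\frac{20}{3}\,\alpha\kappa\,\frac{m_{xy}}{h_z}\ } \tag{11}
$$

in any region with $h_z\ne0$. This ratio of two moments requires no partial-wave expansion and no line shape.

### 2.2 Size of the hyperon sample

Dilepton data already give $Q$ and $\pm\mathbf J$, so the hyperon events need only decide between two known densities. Write these as $W_\pm=W_0\pm W_1$, normalized to one, where $W_1$ comes from the last term of Eq. (8). Put $D=W_1/W_0$ and $I=\int W_0D^2$. The likelihood ratio of $N$ events is

$$
\mathcal L=\prod_{i=1}^N\frac{1+D_i}{1-D_i}.
$$

**Proposition 3.**

*(i) $\mathcal L$ is unchanged by any efficiency that is a function of $(\zeta,\mathbf n,c_1,c_2)$ symmetric under $\Lambda\leftrightarrow\bar\Lambda$. If $W_-$ is true, then $\mathrm{Prob}(\mathcal L\ge k)\le1/k$.*

*(ii) If the efficiency is uniform and $W_+$ is true, then $\langle2\ln\mathcal L\rangle\ge4NI$ and $\mathrm{Prob}(\mathcal L\le1)\le e^{-NI/2}$.*

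*(iii) With $K=1+2\kappa+(6\kappa-1)\alpha^2/3$,*

$$
I\ \ge\ \frac{10\,\alpha^2\kappa^2}{3K}\,\frac{\big(\int|\mathbf J|^2\big)^2}{\int\mathrm{tr}\,Q\ \int|\mathbf J|^2\,\mathrm{tr}\,Q}. \tag{12}
$$

*Proof.* (i) The exchange $(\mathbf n,c_1,c_2)\to(-\mathbf n,c_2,c_1)$ preserves $W_0$ and reverses $W_1$. The two accepted densities thus have equal normalization, and the efficiency cancels in their ratio. Under $W_-$ one has $\langle\mathcal L\rangle=1$, and Markov's inequality applies.

(ii) By the same symmetry,

$$
\langle\ln\mathcal L\rangle=N\int W_0\,D\ln\frac{1+D}{1-D}\ge2NI .
$$

Moreover,

$$
\mathrm{Prob}(\mathcal L\le1)\le\langle\mathcal L^{-1/2}\rangle=\Big(\int W_0\sqrt{1-D^2}\Big)^N\le(1-I/2)^N .
$$

(iii) The Cauchy–Schwarz inequality gives $I\ge(\int FW_1)^2/\int F^2W_0$. Take $F=(c_1+c_2)\,\mathbf n\cdot\mathbf J$. Since $Q\mathbf J=0$, the average of $(\mathbf n\cdot\mathbf J)^2\,\mathbf n\cdot Q\mathbf n$ over $\mathbf n$ is $|\mathbf J|^2\,\mathrm{tr}\,Q/15$. Also,

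$$
\int(c_1+c_2)^2(1\pm\alpha^2c_1c_2)\,dc_1dc_2=\tfrac83\big(1\pm\tfrac{\alpha^2}{3}\big).
$$

Therefore

$$
\int FW_1=\frac{2\alpha\kappa}{3}\,\frac{\int|\mathbf J|^2}{\int\mathrm{tr}\,Q},\qquad
\int F^2W_0=\frac{2K}{15}\,\frac{\int|\mathbf J|^2\,\mathrm{tr}\,Q}{\int\mathrm{tr}\,Q},
$$

and Eq. (12) follows. ∎

For the $K^*$, normalize the amplitudes to unit total rate and define

$$
f_0=|A_0|^2=1-f_T,\quad X=[\mathrm{Re}A_\parallel^*A_\perp]^2,\quad Y=[\mathrm{Re}A_\perp^*A_0]^2+[\mathrm{Im}A_0^*A_\parallel]^2 .
$$

These do not change under (7). Integration of Eqs. (5) and (6) over $\cos\theta$ gives $\int\mathrm{tr}\,Q=2/3$ and

$$
\int|\mathbf J|^2=\frac{16X+8Y}{15},\qquad
\int|\mathbf J|^2\,\mathrm{tr}\,Q=\frac{X(16f_0+48f_T)+Y(24f_0+16f_T)}{105}.
$$

The LHCb central values [18] are $|A_\parallel|^2=0.227$, $|A_\perp|^2=0.201$ and $\phi_\perp=-\phi_\parallel=2.94$. They give $X=0.0386$ and $Y=0.1156$, so the two integrals are $0.1028$ and $0.0336$. With $K=2.14$ we find

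$$
I\ge0.075 .
$$

Thus 84 events give $\langle2\ln\mathcal L\rangle>25$. With 200 events the wrong solution is preferred with probability below $6\times10^{-4}$.

The product branching ratio of the chain is $6.6\times10^{-7}$ [19], or about 660 decays per $10^9$ neutral $B$ mesons. Neither tagging nor a decay time is needed. These figures refer to pure signal, and we have not estimated efficiencies or backgrounds.

### 2.3 The sign of $\sin\phi_1$

This step is elementary and is included for completeness. The apex of the unitarity triangle satisfies $\bar\rho=\bar\eta\cot\phi_3$ and $1-\bar\rho=\bar\eta\cot\phi_1$. Since $\sin\phi_1$ has the sign of $\bar\eta$,

$$
\mathrm{sign}(\sin\phi_1)=\mathrm{sign}\Big(\frac{1+\cos2\phi_1}{\sin2\phi_1}+\cot\phi_3\Big). \tag{13}
$$

Only $\phi_3$ modulo $\pi$ is needed, and $B\to DK$ decays give $(65.7\pm3.0)^\circ$ [19]. With $\sin2\phi_1>0$ the sign is positive. Within the Standard Model this replaces the hadronic assumption of Ref. [1].

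## 3. Penguin Corrections in $B\to J/\psi K^{(*)}$ Decays

For a $\bar b\to\bar q$ transition ($q=d,s$) to a state $f$ of definite polarization, write

$$
A_f=V_{cb}^*V_{cq}\,T_f+V_{ub}^*V_{uq}\,P_f=V_{cb}^*V_{cq}\,T_f\,\big(1+k_fz_fe^{i\phi_3}\big). \tag{14}
$$

Here $z_f=R_uP_f/T_f$ and $R_u=|\bar\rho+i\bar\eta|$. The factor $k_f$ is $-1$ for $q=d$ and $\bar\lambda^2=\lambda^2/(1-\lambda^2)\simeq0.053$ for $q=s$.

Let $\eta_f$ be the CP eigenvalue, and let $\phi_B=\phi_d$ or $\phi_s$ be the mixing phase of the parent meson. A time-dependent analysis measures the complex phase $\Phi_f$ defined by

$$
e^{-i\Phi_f}\equiv\eta_f\,\frac qp\,\frac{\bar A_f}{A_f}=e^{-i\phi_B}\,\frac{1+k_fz_fe^{-i\phi_3}}{1+k_fz_fe^{i\phi_3}} . \tag{15}
$$

Section 2 fixes the branch of $\Phi_f$ for $B_d\to J/\psi K^*$. In a mode with a residual two-fold ambiguity we take the branch near $\phi_B$, as is customary. Solving Eq. (15) gives, exactly,

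$$
k_fz_f=G_f\equiv\frac{\sin\frac12(\Phi_f-\phi_B)}{\sin\big[\phi_3-\frac12(\Phi_f-\phi_B)\big]} . \tag{16}
$$

### 3.1 The SU(3)-symmetric approach

Let $B$ and $H$ be the flavour vectors of the spectator quark and of $\bar q$, and let $M$ be the light-meson matrix. SU(3) breaking enters through the spurion $S=\mathrm{diag}(0,0,1)$. The $u\bar u$ pair of the weak Hamiltonian enters at most once, through $U=\mathrm{diag}(1,0,0)$.

For neutral $B$ mesons, $U$ annihilates $B$, $H$ and $S$. Since also $S^2=S$, the most general form of $\mathcal X=T$ or $P$, to all orders in the breaking, is

$$
\begin{aligned}
\mathcal X={}&B\,(x_0M+x_1SM+x_2MS+x_3SMS)\,H\\
&+(BH)\,\big[e\,\mathrm{tr}\,UM+y\,\mathrm{tr}M+v\,\mathrm{tr}\,SM\big]\\
&+(BSH)\,\big[e'\,\mathrm{tr}\,UM+y'\,\mathrm{tr}M+v'\,\mathrm{tr}\,SM\big].
\end{aligned}\tag{17}
$$

The coefficients differ between $T$ and $P$, between multiplets, and between polarizations. Table 1 lists the amplitudes we need.

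**Table 1.** Amplitudes from Eq. (17), divided by the Clebsch–Gordan factor of $x_0$.

| $f$ | Decay | $q$ | $\mathcal X_f$ |
|---|---|---|---|
| 1 | $B_d\to J/\psi K^{(*)0}$ | $s$ | $x_0+x_2$ |
| 2 | $B_s\to J/\psi\bar K^{(*)0}$ | $d$ | $x_0+x_1$ |
| 3 | $B_d\to J/\psi\rho^0,\ J/\psi\pi^0$ | $d$ | $x_0-e$ |
| 4 | $B_d\to J/\psi\omega$ | $d$ | $x_0+e+2y$ |
| 4 | $B_d\to J/\psi\eta$ | $d$ | $x_0+e-2v$ |
| 5 | $B_s\to J/\psi\phi$ | $s$ | $x_0+x_1+x_2+x_3+y+v+y'+v'$ |
| 5 | $B_s\to J/\psi\eta$ | $s$ | $x_0+x_1+x_2+x_3+v+v'-\frac12(e+e')$ |

We use the standard power counting:

- The coefficients of $T$ are measured in units of its leading coefficient $T_0$. Those of $R_uP$ are measured in units of $pT_0$, where the penguin size $p$ need not be small.
- Each factor $S$ costs $\varepsilon\sim0.25$.
- The exchange terms $e,e'$ are absent from $T$ in the isospin limit. We denote their size in $R_uP/T_0$ by $p_E\lesssim p$.
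- For the ideally mixed vector nonet, $y,v,y',v'$ violate the OZI rule and carry a further factor $\xi$.
- For the pseudoscalar octet, $\mathrm{tr}M=0$ and no OZI suppression is assumed. The terms $v,v'$ include $\eta$–$\eta'$ mixing.

The limit $\mathcal B(B^0\to J/\psi\phi)<1.1\times10^{-7}$, compared with $2\mathcal B(B^0\to J/\psi\rho^0)\simeq5\times10^{-5}$ [19], suggests $\xi\lesssim0.05$. This is comparable to $\varepsilon^2$.

The usual strategy [9, 12, 13] sets $z_1=z_2$, $z_1=z_3$ or $z_5=z_3$. By Table 1, each equality is violated by $x_1$ or $x_2$, which leaves an error of order $\bar\lambda^2\varepsilon p$ in the mixing phase. This cannot be avoided if the two mixing phases are treated as independent.

**Proposition 4.** *At linear order in the penguin, a common shift of $\phi_d$ and $\phi_s$ by $\delta=O(\bar\lambda^2\varepsilon p)$ can be compensated in every $\Phi_f$ by a change of $P$ that respects the power counting.*

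*Proof.* At this order $\Phi_f=\phi_B+2k_fz_f\sin\phi_3$. Put $g=\delta/(2R_u\sin\phi_3)$ and replace

$$
P[H]\to P[H]+g\,T[H]-g\,(1+\bar\lambda^{-2})\,T[SH].
$$

Each $z_f$ changes by $-\delta/(2k_f\sin\phi_3)$, which cancels the shift. The new $P$ has the form (17). Its last term has one extra spurion and a coefficient of order $\varepsilon p/R_u$, as the counting allows. ∎

### 3.2 Cancellation of first-order SU(3) breaking

Proposition 4 leaves open the difference $\phi_d-\phi_s$. For either multiplet and a fixed polarization, define

$$
\Sigma[\mathcal X]=\mathcal X_1+\mathcal X_2-\tfrac12(\mathcal X_3+\mathcal X_4)-\mathcal X_5 .
$$

**Proposition 5.** *To all orders in the penguin amplitude,*

$$
\boxed{\ G_1-G_5+\bar\lambda^2\Big[\tfrac12(G_3+G_4)-G_2\Big]=\bar\lambda^2\,\Sigma[z]\ } \tag{18}
$$

*where, with the power counting of Sec. 3.1,*

$$
\Sigma[z]=\begin{cases}O(\varepsilon^2p)+O(\xi p)&\text{for vector mesons},\\ O(\varepsilon^2p)+O(p_E)&\text{for pseudoscalar mesons}.\end{cases} \tag{19}
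$$

*Proof.* Equation (18) follows from Eq. (16) with $k_1=k_5=\bar\lambda^2$ and $k_2=k_3=k_4=-1$.

For the amplitudes, Table 1 gives

$$
\Sigma[\mathcal X]=\begin{cases}-x_3-2y-v-y'-v'&\text{(vector)},\\ -x_3-v'+\tfrac12(e+e')&\text{(pseudoscalar)}.\end{cases} \tag{20}
$$

The coefficients $x_0,x_1,x_2$ have cancelled in both cases. In addition, $e$ has cancelled for vectors and $v$ for pseudoscalars.

To pass to the ratios, write $T_f=T_0(1+\tau_f)$ and $R_uP_f=T_0(z_0+\pi_f)$, where $z_0T_0$ is the coefficient $x_0$ of $R_uP$. With $d_f=\pi_f-z_0\tau_f$ we have identically

$$
z_f=z_0+d_f-\frac{d_f\tau_f}{1+\tau_f}.
$$

Since $\Sigma$ annihilates constants,

$$
\Sigma[z]=\frac{R_u\Sigma[P]-z_0\Sigma[T]}{T_0}-\Sigma\Big[\frac{d\,\tau}{1+\tau}\Big]. \tag{21}
$$

By Eq. (20), the first term has the size stated in Eq. (19). In the second term:

- For $f=1,2$, the product $d_f\tau_f$ is $O(\varepsilon^2p)$.
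- For $f=3$ it vanishes, because $\tau_3=0$.
- For vectors, $d_4\tau_4=O(\xi p)$ and $d_5\tau_5=O\big((\varepsilon+\xi)^2p\big)$.
- For pseudoscalars, $\tau_{4,5}=O(\varepsilon)$ and $d_{4,5}=O(\varepsilon p)+O(p_E)$.

All of these are within Eq. (19). ∎

Amplitude sum rules that survive first-order breaking are known [20], including one for the leading $B\to J/\psi P$ amplitude [11]. To our knowledge, the relation (18) among mixing-induced phases is new. It contains no branching ratios and no relative strong phases between different decays.

Its content is clearest in linearized form:

$$
\begin{aligned}
(1+\bar\lambda^2)(\phi_d-\phi_s)={}&\mathrm{Re}\Big\{\Phi_1-\Phi_5+\bar\lambda^2\big[\tfrac12(\Phi_3+\Phi_4)-\Phi_2\big]\Big\}\\
&-2\bar\lambda^2\sin\phi_3\,\mathrm{Re}\,\Sigma[z]+O(\bar\lambda^2p^2).
\end{aligned}\tag{22}
$$

This determination of $\phi_d-\phi_s$ remains valid if new physics contributes to the mixing.

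In the Standard Model, unitarity gives

$$
\phi_d=2\phi_1,\qquad \phi_s=-2\arg\Big[1+\bar\lambda^2\,\frac{\sin\phi_1}{\sin(\phi_1+\phi_3)}\,e^{i\phi_3}\Big]. \tag{23}
$$

With $\phi_3$ from $B\to DK$, the only unknown on the left of Eq. (18) is $\phi_1$. We determine it by setting the real part of that side to zero.

Equation (16) gives $\partial G_f/\partial\phi_B=-(1+2G_f\cos\phi_3+G_f^2)/(2\sin\phi_3)$. The derivative of the left side of Eq. (18) with respect to $\phi_1$ is therefore $-[1+O(\bar\lambda^2)]/\sin\phi_3$. The error of the extracted angle is

$$
|\delta\phi_1|=\bar\lambda^2\sin\phi_3\,\big|\mathrm{Re}\,\Sigma[z]\big|\,\big[1+O(\bar\lambda^2)\big]. \tag{24}
$$

Table 2 compares this with earlier methods. The terms $\xi p$ and $p_E$ come from topologies that Ref. [12] also neglects. Under the same assumptions, the error is thus reduced by one power of $\varepsilon$. The vector relation does not require the exchange amplitude to be small.

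**Table 2.** Parametric hadronic error on $2\phi_1$, in units of $\bar\lambda^2$. The quantity $\delta_I$ is the isospin breaking in $T$.

| Method | Error |
|---|---|
| No correction | $p$ |
| $B_s\to J/\psi K_S$ as control mode [9] | $\varepsilon p$ |
| Global fit [12] | $\varepsilon p,\ p_E,\ \xi p$ |
| Ligeti and Robinson [11] | $\varepsilon p,\ p^2,\ \delta_I/\bar\lambda^2$ |
| Eq. (18), pseudoscalars | $\varepsilon^2p,\ p_E$ |
| Eq. (18), vectors | $\varepsilon^2p,\ \xi p$ |

For $p=0.1$, $\varepsilon=0.25$ and $\xi=0.05$, the uncorrected shift in $2\phi_1$ is about 10 mrad and the first-order error is about 2.5 mrad. Each remaining term in the vector relation is of order 0.5 mrad. These are power-counting estimates, not bounds.

The angular analysis also tests the remainder. Equation (18) is complex and holds for each of the three polarizations, so it gives six real conditions. One determines $\phi_1$, and the other five probe the size of $\Sigma[z]$. At linear order these five involve only direct asymmetries and phase differences between polarizations. For both $K^*$ modes, such quantities can be measured in the self-tagging $K^\pm\pi^\mp$ final states.

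We cannot yet quote a value of $\phi_1$ from Eq. (18). To our knowledge, the mixing-induced asymmetries of $B_d\to J/\psi\omega$, $B_s\to J/\psi\bar K^{*0}(\to K_S\pi^0)$ and $B_{d,s}\to J/\psi\eta$ have not been measured separately. The smaller theoretical error becomes relevant once both $b\to s$ phases of one multiplet are known to a few mrad. The three $b\to d$ phases are weighted by $\bar\lambda^2$ and may be about twenty times less precise.
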